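\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\pred}[1]{\|#1\|}
\newcommand{\lol}{\multimap}
\newcommand{\bs}{\backslash}
\newcommand{\M}{\mathcal{M}}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\NTIME}{\mathrm{NTIME}}

\begin{document}
\title{A pumping theorem for abstract categorial grammars,\\ and what the Lambek slashes add to them}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Interpreting linear $\lambda$-terms in the compact closed category of word diagrams, we show that the string language of an abstract categorial grammar of any order is a finite union of orbits of monoids of diagrams. This yields a pumping lemma for these grammars. It also yields a dichotomy: every such language is bounded or has exponential growth, and one can decide which. We then turn to hybrid type-logical grammars, which add the Lambek slashes to the same calculus, and show that they generate every language of non-empty words in $\NTIME(n)$, using lexical formulas of order two. This answers a question of Moot and improves his recent lower bound. Finally, we exhibit hybrid languages which are letter-equivalent to regular languages and which no abstract categorial grammar generates.
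\end{abstract}

\section{Introduction}

\paragraph{A missing pumping lemma.}
An abstract categorial grammar (ACG) \cite{dG} generates words in two steps. It forms the closed linear $\lambda$-terms of a type $s$ over a finite signature. It then evaluates each of them to a word, by substituting a linear $\lambda$-term for every constant. When the constants only take arguments of atomic type, the terms are plain trees. One then obtains the multiple context-free languages \cite{dGP,Sal}, which satisfy a pumping lemma \cite{Seki}.

As soon as constants take functions as arguments, one obtains NP-complete languages as well \cite{YK}. The generative capacity of these higher-order grammars has been a basic open problem since their introduction. In particular, as far as we know, no pumping lemma has been available for them, even in the lexicalized case.

\paragraph{From terms to counters.}
By recording at each subterm the number of free variables of each type, one turns a linear term into a run of a branching vector addition system \cite{dGGS}. Bizi\`ere, Leroux and Sutre have recently proved that reachability is decidable for these systems \cite{BLS1}, and that their runs carry a well-quasi-order with amalgamation \cite{BLS2}. This controls how many times each letter occurs in a generated word. It does not control where the letters go.

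To see why, take constants
$$
c_a,c_b:(p\lol s)\lol s\qquad\quad d:p\lol s\lol s\qquad\quad e:s
$$
which evaluate respectively to $\lambda f.fa$, to $\lambda f.fb$, to concatenation and to the empty word. The two terms
$$
c_a\,(\lambda x.\,c_b\,(\lambda y.\,d\,x\,(d\,y\,e)))
\qquad\quad
c_a\,(\lambda x.\,c_b\,(\lambda y.\,d\,y\,(d\,x\,e)))
$$
define the same run, but they evaluate to $ab$ and to $ba$. The word depends on which binder captures which variable. A subterm may have arbitrarily many free variables, each of them carrying pieces of the word to a distant place.

\paragraph{From counters to diagrams.}
We keep this information by drawing a term as a diagram of wires labelled by words. Suppose that a term $t$ embeds in a larger term $t'$. The difference between them is a family of contexts, one at each node of $t$, which exchange any number of variables with each other. In a compact closed category, the wires of these variables can be plugged together and hidden. What remains is a single endomorphism $\Phi:P\to P$ of a finite boundary $P$ \emph{which depends only on~$t$}.

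We will see that these endomorphisms can be composed freely. They generate a monoid $\M$, and the words obtained by inserting the elements of $\M$ into the diagram of $t$ form what we call an \emph{orbit} (Definition~\ref{def/orbit}).

\begin{theorem}\label{thm/orbits}
The string language of every ACG is a finite union of orbits.
\end{theorem}

\noindent
The order of the grammar is arbitrary, and its constants need not contribute any letter. Recall that a language is \emph{bounded} when it is contained in $w_1^*\cdots w_k^*$ for some words $w_i$, in which case its growth is polynomial. It has \emph{exponential growth} when, for some $c>1$ and all large $n$, it contains at least $c^n$ words of length at most~$n$.

\begin{theorem}\label{thm/pumping}
Let $L\subseteq\Sigma^*$ be the string language of an ACG.
\begin{enumerate}
\item[(a)] The Parikh image of $L$ is a finite union of translates of submonoids of $\mathbb N^\Sigma$.
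\item[(b)] If $L$ is infinite, there are words $u_0,\dots,u_k$ and $v_1,\dots,v_k$, the $v_i$ not all empty, such that $u_0v_1^nu_1\cdots v_k^nu_k\in L$ for all $n\ge0$.
\item[(c)] Either $L$ is bounded or it has exponential growth.
\item[(d)] One can decide from the grammar which case of (c) holds.
\end{enumerate}
\end{theorem}

\noindent
Part (a) only concerns counting. It can also be derived from amalgamation of runs \cite{BLS2}, and we do not claim it as new. Parts (b)--(d) concern the order of the letters, and these are the parts which need the diagrams.

\paragraph{Adding the slashes.}
The hybrid type-logical grammars of Kubota and Levine \cite{KL} combine linear implication with the directional implications $/$ and $\bs$ of the Lambek calculus. The best lower bound for their languages is due to Moot \cite{Moot26}. It is the class of languages generated in linear time by context-sensitive grammars, which is strictly smaller than $\NTIME(n)$ \cite{Book}.

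Moot also shows that grammars in first-order linear logic generate all of $\NTIME(n)$, and he asks whether other type-logical grammars do \cite[\S5.2]{Moot26}. Since his hybrid lexicon has order five, he suggests bounding the order of formulas as a possible way to restrict the formalism. We settle both points.

\begin{theorem}\label{thm/hybrid}
Every language $L\subseteq\Sigma^+$ in $\NTIME(n)$ is generated by a lexicalized hybrid type-logical grammar whose formulas have order at most two.
\end{theorem}

\paragraph{Plan of the paper.}
We recall word diagrams and define orbits in \S\ref{sec/diagrams}. We prove Theorem~\ref{thm/orbits} in \S\ref{sec/pumps} and deduce Theorem~\ref{thm/pumping} in \S\ref{sec/growth}. Theorem~\ref{thm/hybrid} is proved in \S\ref{sec/hybrid}, which is independent of the preceding sections. We compare the two formalisms in \S\ref{sec/comparison}.

\paragraph{Related works.}
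The ordering of runs and their amalgamation come from the theory of Petri nets \cite{Jan,LS}. Our ordering of terms is essentially the ordering of branching runs in \cite{BLS2}. Anand, Schmitz, Sch\"utze and Zetzsche \cite{ASSZ} use amalgamation to decide boundedness and related properties, and our proof of (d) is in the same spirit. In their setting a run determines a word, and enlarging the run inserts factors into that word. Both properties fail for the runs underlying an ACG.

The diagrammatic semantics of ACGs is due to Slavnov \cite{Sla}. The analysis of idempotent diagrams is familiar from two-way transducers \cite{BGMP}. The relation between boundedness and commutation goes back to Ginsburg and Spanier \cite{GS}, and the growth dichotomy is classical for context-free languages \cite{BrG,Inc}.

On the hybrid side, Moot's bound adapts a construction of Pshenitsyn \cite{Psh}. Like Moot, we use quantifying-in to put a letter in its place. Our lexicon is otherwise different: it builds three copies of a word and then runs a pushdown automaton at the two ends of the string.

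\section{The compact closed category of word diagrams}\label{sec/diagrams}

A \emph{string ACG} over $\Sigma$ consists of a finite set of atoms, a finite set of constants typed by formulas built from these atoms with $\lol$, a distinguished atom $s$, and a lexicon $\mathcal L$. The lexicon sends each atom to a type built from a single atom $o$, with $\mathcal L(s)=o\lol o$. It sends each constant of type $A$ to a closed linear term of type $\mathcal L(A)$ over the constants $a:o\lol o$, for $a\in\Sigma$.

For a closed linear term $t:s$, the term $\mathcal L(t)$ is $\beta\eta$-equal to $\lambda z.\,a_1(\cdots(a_nz))$ for a unique word $a_1\cdots a_n$. These words form the language of the grammar. Taking $s$ to be atomic is no restriction, since one may add a constant $A\lol s$ evaluating to the identity.

A \emph{boundary} is a finite set of signed points. A \emph{diagram} $\Phi:X\to Y$ is a compact oriented one-manifold with endpoints $X$ on the left and $Y$ on the right. The sign of a point tells whether the orientation crosses it rightwards or leftwards. Each arc is labelled by a word over $\Sigma$, and each circle by a cyclic word.

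The composite $\Phi\Psi$ is obtained by gluing $\Psi$ to the right of $\Phi$ and concatenating labels along the orientation. Tensor product is disjoint union, and $X^*$ is $X$ with its signs reversed. This is Slavnov's compact closed category of cowordisms \cite{Sla}. We write $|\Phi|$ for the total length of the labels and $\psi(\Phi)$ for their total Parikh vector. Both are additive under gluing.

A compact closed category is symmetric monoidal closed, with $X\lol Y=X^*\otimes Y$. It therefore interprets linear terms, invariantly under $\beta\eta$. Concretely, a variable is a bundle of unlabelled wires, an application glues the argument to the function, and an abstraction only regroups the boundary.

Interpret $o$ as a point, and the constant $a$ as an arc labelled $a$ running from its result to its argument. Composing with $\mathcal L$ gives an interpretation $\sem{-}$ of the types and terms of the grammar. The boundary $I=\sem s$ has two points. For a closed term $t:s$, invariance under $\beta\eta$ shows that $\sem t$ \emph{is a single arc, with no circle, labelled by the word of~$t$}.

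\begin{definition}\label{def/orbit}
Let $Q$ be a boundary, $P=I\otimes Q$, and $B:Q\to P$ a diagram. For $\Phi:P\to P$, let $B\star\Phi$ be obtained from $B\Phi:Q\to I\otimes Q$ by gluing the two copies of $Q$. Let $\M$ be a monoid of endomorphisms of $P$ such that $B\star\Phi$ contains no circle for any $\Phi\in\M$. Each $B\star\Phi$ is then a single arc, which we identify with its label. The language
$$B\star\M=\{\,B\star\Phi\mid\Phi\in\M\,\}$$
is called an \emph{orbit}.
\end{definition}

The monoid $\M$ need not be finitely generated. The \emph{shape} of a diagram is the matching of its endpoints. In an orbit, neither $B$ nor any $\Phi\in\M$ contains a circle. So if $P$ has $m$ points, the word $B\star\Phi$ is the concatenation of the labels of the $m-1$ arcs of $B$ and the $m$ arcs of $\Phi$. The order of this concatenation depends only on the shape of~$\Phi$.

\section{Pumps as endomorphisms}\label{sec/pumps}

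Fix an ACG with language $L$. Let $\Lambda$ be the set of its closed linear terms of type $s$ in long normal form. A term of $\Lambda$ is a tree whose \emph{nodes} are the subterm occurrences of atomic type
$$
u\;=\;\xi\,(\lambda\vec x_1.\,u_1)\cdots(\lambda\vec x_k.\,u_k),
$$
where the head $\xi$ is a constant or a variable, and the $u_i$ are the children of $u$. The types of all variables lie in the finite set $\mathcal T$ of subformulas of the types of the constants.

The \emph{label} of $u$ is $\xi$ when $\xi$ is a constant, and the type of $\xi$ when it is a variable. There are finitely many labels. The label determines the type $p_u$ of $u$, the number $k$, and the types of the $\vec x_i$ and of the $u_i$. Put $R_i(u)=\FV(u_i)\setminus\vec x_i$. By linearity,
\begin{equation}\label{eq/fv}
\FV(u)\;=\;R_1(u)\sqcup\dots\sqcup R_k(u)\quad\text{together with $\xi$ if it is a variable.}
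\end{equation}
For a set $X$ of variables, let $\#X\in\mathbb N^{\mathcal T}$ count its elements by type.

Write $t\le t'$ when there is a label-preserving map $f$ from the nodes of $t$ to the nodes of $t'$ such that, for every node $u$ and every $i$,
$$
f(u_i)\text{ lies in the subtree rooted at }f(u)_i
\qquad\text{and}\qquad
\#R_i(u)\le\#R_i(f(u)).
$$
This is homeomorphic embedding of ordered trees, where each node is decorated by its label and by the vectors $\#R_i(u)$. Children are matched index by index because equal labels have equal arities. The decorations are well-quasi-ordered by Dickson's lemma, so Kruskal's tree theorem \cite{Kr} gives:

\begin{lemma}\label{lem/basis}
There is a finite set $\Lambda_0\subseteq\Lambda$ such that every $t'\in\Lambda$ satisfies $t\le t'$ for some $t\in\Lambda_0$.
\end{lemma}

Now fix $t\in\Lambda$, and let $\Gamma_u$ be a list of the free variables of each node $u$. Given a list $\Gamma$ of variables of types $A_1,\dots,A_n$, we write $\Gamma\lol p$ for $A_1\lol\dots\lol A_n\lol p$.

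\begin{definition}
A \emph{pump} $\pi$ for $t$ assigns to each node $u$ a list $E_u$ of fresh variables and a closed linear term
$$
K_u\;:\;(\Gamma_uD_u\lol p_u)\lol(\Gamma_uE_u\lol p_u),
$$
where $D_u$ is the concatenation $E_{u_1}\cdots E_{u_k}$. The lists $E_u$ are pairwise disjoint, and $E_u$ is empty when $u$ is the root.
\end{definition}

Thus $K_u$ is a context which binds the extra variables $D_u$ coming from below, and which uses extra variables $E_u$ to be bound above. Let $\pi^1,\dots,\pi^n$ be pumps for $t$, with $n\ge0$ and with their variables renamed apart. Working upwards from the leaves, define
\begin{align*}
u^{(0)}&=\xi\,(\lambda\vec x_1.\,u_1^{(n)})\cdots(\lambda\vec x_k.\,u_k^{(n)}),\\
u^{(j)}&=K^j_u\,(\lambda\Gamma_uD^j_u.\,u^{(j-1)})\;\Gamma_u\,E^j_u\qquad(1\le j\le n).
\end{align*}
By induction, using (\ref{eq/fv}), the term $u^{(j)}$ is linear of type $p_u$, and its free variables are
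$$
\Gamma_u,\quad E^1_u,\dots,E^j_u,\quad D^{j+1}_u,\dots,D^n_u .
$$
When $u$ is the root, $u^{(n)}$ is therefore a closed term of type $s$. We call it $t[\pi^1\cdots\pi^n]$.

\begin{lemma}\label{lem/extract}
If $t\le t'$, then $t'=_\beta t[\pi]$ for some pump $\pi$.
\end{lemma}

\begin{proof}
Let $f$ be an embedding. Let $g(u)$ be the root of $t'$ when $u$ is the root of $t$, and let $g(v_i)=f(v)_i$. Then $f(u)$ lies in the subtree rooted at $g(u)$, and both have type $p_u$. So $g(u)=C_u[f(u)]$ for a context $C_u$.

For each child $u=v_i$, choose a type-preserving injection $\iota_u:\Gamma_u\to\FV(g(u))$ as follows. It sends the binders $\vec x_i$ of $v$ to the corresponding binders of $f(v)$. It sends $R_i(v)$ into $R_i(f(v))$, which is possible because $\#R_i(v)\le\#R_i(f(v))$. Let $E_u\subseteq R_i(f(v))$ be the complement of its image. At the root, $\iota_u$ and $E_u$ are empty.

Next define $\kappa_u:\Gamma_u\to\FV(f(u))$. It sends the head variable of $u$, if there is one, to that of $f(u)$, and it agrees with $\iota_{u_i}$ on $R_i(u)$. By (\ref{eq/fv}) it is a type-preserving injection, and the complement of its image is $D_u=E_{u_1}\cdots E_{u_k}$. Put
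$$
K_u=\lambda F.\;\lambda\,\iota_u(\Gamma_u)\,E_u.\;C_u[\,F\;\kappa_u(\Gamma_u)\;D_u\,].
$$
The term placed in the hole has the same type as $f(u)$ and, apart from $F$, the same free variables. So $K_u$ is closed and linear. After renaming the lists $E_u$ apart, these data form a pump $\pi$.

We check by induction from the leaves that $u^{(0)}=_\beta f(u)$ up to the renaming $\kappa_u$, and that $u^{(1)}=_\beta g(u)$ up to the renaming $\iota_u$. The first claim follows from the second claim at the children, because $\iota_{u_i}$ respects the binders $\vec x_i$ and agrees with $\kappa_u$ on the other variables. The second claim follows from the first by $\beta$-reducing $K_u$. At the root we obtain $t[\pi]=_\beta t'$.
\end{proof}

We now pass to diagrams. The boundary of $\sem u$ is $P_u=\sem{\Gamma_u}^*\otimes\sem{p_u}$. Let $Q$ be the tensor product of the $P_u$ over the nodes other than the root, and let $P=I\otimes Q$ be their product over all nodes. Each node contributes a diagram
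$$
B_u\;=\;\sem{\,\lambda F_1\cdots F_k\,\Gamma_u.\;\xi\,(\lambda\vec x_1.\,F_1\Gamma_{u_1})\cdots(\lambda\vec x_k.\,F_k\Gamma_{u_k})\,}
\;:\;P_{u_1}\otimes\dots\otimes P_{u_k}\to P_u .
$$
The tensor product of the $B_u$ is a diagram $B_t:Q\to P$. It is just $\sem t$ cut at every node.

Similarly, a pump $\pi$ gives diagrams
$$
\sem{K_u}\;:\;P_u\otimes\sem{D_u}^*\;\to\;P_u\otimes\sem{E_u}^* .
$$
Each variable of the pump belongs to exactly one list $E_u$ and to exactly one list $D_v$, where $v$ is the parent of $u$. Take the tensor product of the $\sem{K_u}$, and for each of these variables glue together its two bundles of endpoints. The result is an endomorphism
$$\Phi_\pi:P\to P .$$
Note that its boundary does not depend on the number of variables in~$\pi$.

\begin{proposition}\label{prop/compose}
$\sem{\,t[\pi^1\cdots\pi^n]\,}=B_t\star(\Phi_{\pi^1}\cdots\Phi_{\pi^n})$.
\end{proposition}

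\begin{proof}
Both sides are glued from one copy of each $B_u$ and of each $\sem{K^j_u}$. We compare the gluings.

On the left, the definition of $u^{(j)}$ feeds the output $P_u$ of $B_u$ successively through $\sem{K^1_u},\dots,\sem{K^n_u}$. It then feeds it into $B_v$, where $v$ is the parent of $u$, or to the outer boundary if $u$ is the root. These are the gluings performed by composition and by $\star$ on the right.

The only other wires belong to the variables of the lists $E^j_u$. Such a variable occurs once, as an argument of $K^j_u$. It stays free until it is abstracted in the first argument of $K^j_v$. Its wires therefore join $\sem{K^j_u}$ directly to $\sem{K^j_v}$, and meet no other piece. This is the gluing which defines $\Phi_{\pi^j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm/orbits}]
Let $\M_t$ be the monoid generated by the $\Phi_\pi$, for all pumps $\pi$ for $t$. By Proposition~\ref{prop/compose}, every $B_t\star\Phi$ with $\Phi\in\M_t$ is the diagram of a closed term of type $s$. So it has no circle, and its label is in $L$. Hence $B_t\star\M_t$ is an orbit contained in $L$, for every $t\in\Lambda$. By Lemmas~\ref{lem/basis} and~\ref{lem/extract}, the orbits with $t\in\Lambda_0$ cover~$L$.
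\end{proof}

\section{The problem of growth}\label{sec/growth}

Fix an orbit $B\star\M$. An arc of $\Phi\in\M$ is a \emph{left arc} if both its ends are on the left, a \emph{right arc} if both are on the right, and a \emph{through arc} otherwise. The \emph{rank} of $\Phi$ is its number of through arcs. It determines the numbers of left and of right arcs.

The left arcs of $\Phi$ and the right arcs of $\Psi$ survive unchanged in $\Phi\Psi$. In particular, composition does not increase rank. The shapes of the elements of $\M$ form a finite monoid, so every element has a power whose shape is idempotent.

Let $\Omega\in\M$ have idempotent shape. Say that its $i$-th through arc joins the left point $l_i$ to the right point $r_i$, for $1\le i\le k$. Let $\mathcal G_\Omega$ be the set of elements of $\M$ with the same left and right arcs as $\Omega$, labels included. The through arcs of $\Psi\in\mathcal G_\Omega$ join $l_i$ to $r_{\sigma(i)}$ for a permutation $\sigma=\sigma_\Psi$. Let $\mathcal N_\Omega$ consist of those $\Psi$ for which $\sigma_\Psi$ is the identity, and write $\tau_i(\Psi)$ for the label of the through arc at~$l_i$.

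\begin{lemma}\label{lem/idem}
The set $\mathcal G_\Omega$ is closed under composition, and $\sigma_{\Psi\Psi'}=\sigma_{\Psi'}\circ\sigma_\Psi$. Moreover, there are words $c_1,\dots,c_k$ such that each map
$$h_i:\mathcal N_\Omega\to\Sigma^*,\qquad h_i(\Psi)=c_i\,\tau_i(\Psi),$$
is a homomorphism or an antihomomorphism of semigroups.
\end{lemma}

\begin{proof}
In $\Omega\Omega$, follow the $i$-th through arc of the first factor to the middle boundary. Continue alternately along left arcs of the second factor and right arcs of the first, until a through arc is met.

Since $\Omega\Omega$ has the shape of $\Omega$, the component being followed ends at $r_i$ on the right. So the through arc that is met is the $i$-th one of the second factor. Thus $r_i$ is joined to $l_i$ in the middle by a possibly empty path made only of left and right arcs. Let $c_i$ be its label.

The same path, with the same label, is present in the middle of $\Psi\Psi'$ for all $\Psi,\Psi'\in\mathcal G_\Omega$. This proves the first assertion. For $\Psi,\Psi'\in\mathcal N_\Omega$, it also shows that $\tau_i(\Psi\Psi')$ is either $\tau_i(\Psi)\,c_i\,\tau_i(\Psi')$ or $\tau_i(\Psi')\,c_i\,\tau_i(\Psi)$. Which one it is depends only on the sign of~$l_i$.
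\end{proof}

Call $(\Omega,\Psi,\Psi')$ a \emph{witness} if $\Omega\in\M$ has idempotent shape, $\Psi,\Psi'\in\mathcal N_\Omega$, and the words $h_i(\Psi)$ and $h_i(\Psi')$ fail to commute for some~$i$.

\begin{proposition}\label{prop/witness}
An orbit with a witness has exponential growth. An orbit without a witness is bounded.
\end{proposition}

\begin{proof}
Suppose that there is a witness. The words $h_i(\Psi\Psi')$ and $h_i(\Psi'\Psi)$ are distinct and have the same length. Consider the $2^n$ products $\Phi$ of $n$ factors, each equal to $\Psi\Psi'$ or to $\Psi'\Psi$. By Lemma~\ref{lem/idem}, their labels $\tau_i(\Phi)$ are pairwise distinct and have a common length.

Each $\tau_i(\Phi)$ is a factor of $B\star\Phi$, and the latter word has length
$$\ell_n=|B|+n(|\Psi|+|\Psi'|).$$
A word of length $\ell_n$ has at most $\ell_n+1$ factors of a given length. So the orbit contains at least $2^n/(\ell_n+1)$ words of length $\ell_n$, and its growth is exponential.

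Suppose now that there is no witness. Choose $\Omega\in\M$ of minimal rank $k$. Replacing it by a power, we may assume that its shape is idempotent. For each $i$ the words $h_i(\Psi)$, with $\Psi\in\mathcal N_\Omega$, commute pairwise. Hence they are all powers of one word $z_i$. Let $F$ be the set of factors of words of $z_1^*\cup\dots\cup z_k^*$, which is a bounded language.

Take any $\Phi\in\M$. By minimality $\Omega\Phi\Omega$ has rank $k$, so its only left and right arcs are those inherited from $\Omega$. It therefore lies in $\mathcal G_\Omega$, and
$$\Psi=(\Omega\Phi\Omega)^{k!}$$
lies in $\mathcal N_\Omega$. The left and right arcs of $\Psi$ lie entirely within the two outermost copies of $\Omega$, and $\Psi$ has no circle. So every arc of a copy of $\Phi$ is part of a through arc of $\Psi$, and its label belongs to~$F$.

It follows that $B\star\Phi$ is a concatenation of $2m-1$ words, each of which is in $F$ or is a label of $B$. Bounded languages are closed under subsets, finite unions and concatenation. Hence the orbit is bounded.
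\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm/pumping}]
Write $L$ as a finite union of orbits, by Theorem~\ref{thm/orbits}.

(a) The Parikh image of $B\star\M$ is $\psi(B)+\psi(\M)$, and $\psi(\M)$ is a submonoid of $\mathbb N^\Sigma$.

(b) If $L$ is infinite, some orbit has an element $\Phi\in\M$ with $|\Phi|>0$. Let $\Omega$ be a power of $\Phi$ with idempotent shape. By Lemma~\ref{lem/idem}, all the diagrams $\Omega^{n+1}$ have the same shape and the same labelled left and right arcs, and
$$\tau_i(\Omega^{n+1})=\tau_i(\Omega)\,h_i(\Omega)^n .$$
So $B\star\Omega^{n+1}=u_0v_1^nu_1\cdots v_k^nu_k$, where the $v_j$ are the words $h_i(\Omega)$ in some fixed order. They are not all empty, because this word has length $|B|+(n+1)|\Omega|$.

(c) This follows from Proposition~\ref{prop/witness}.

(d) We use two results from the literature. The string languages of ACGs are effectively closed under intersection with regular languages \cite{Kan}. Their emptiness problem reduces to reachability in branching vector addition systems \cite{dGGS}, which is decidable \cite{BLS1}. So we can semi-decide that $L$ is bounded, by enumerating the expressions $w_1^*\cdots w_k^*$ and testing whether $L$ meets their complements.

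In parallel, enumerate the terms $t\in\Lambda$ together with three finite sequences of pumps for $t$. Compute the three corresponding elements of $\M_t$, and test whether they form a witness. If they do, then $L\supseteq B_t\star\M_t$ has exponential growth. Conversely, if $L$ is not bounded, one of the finitely many orbits with $t\in\Lambda_0$ is not bounded, and so has a witness. Hence exactly one of the two procedures stops.
\end{proof}

\section{A hybrid grammar for linear time}\label{sec/hybrid}

We follow the presentation of hybrid grammars by Moot and Stevens-Guille \cite{MSG}. \emph{Lambek formulas} are built from atoms with $/$ and $\bs$, and \emph{formulas} are built from Lambek formulas with $\lol$. Atoms have order $0$. An implication of any kind, with argument $A$ and result $B$, has order $\max(\mathrm{ord}(A)+1,\mathrm{ord}(B))$.

Lambek formulas have the prosodic type $st$ of strings, and $\lol$ is read as a function type. \emph{Prosodic terms} are linear $\lambda$-terms over the letters $a:st$, the empty string $\epsilon$ and concatenation $+$. They are taken modulo $\beta\eta$ and the monoid laws. A term of type $st$ whose free variables have type $st$ is equal to a unique word in the letters and these variables, in which each variable occurs once.

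A grammar is a finite set of \emph{entries} $M:A$, where $M$ is a closed term of the prosodic type of $A$. It is \emph{lexicalized} if each entry contains exactly one occurrence of a letter. The axioms are $x:A\vdash x:A$, and $\vdash M:A$ for each entry. Contexts are unordered, and the rules are
$$
\frac{\Gamma\vdash M:A\lol B\quad\ \Gamma'\vdash N:A}{\Gamma,\Gamma'\vdash MN:B}
\qquad
\frac{\Gamma,x:A\vdash M:B}{\Gamma\vdash\lambda x.M:A\lol B}
$$
$$
\frac{\Gamma\vdash M:B/A\quad\ \Gamma'\vdash N:A}{\Gamma,\Gamma'\vdash M+N:B}
\qquad
\frac{\Gamma,x:A\vdash M+x:B}{\Gamma\vdash M:B/A}
$$
together with the mirror images of the last two for $A\bs B$. The language of the grammar is the set of words $w$ such that $\vdash w:S$, for a distinguished atom $S$. In \cite{MSG}, the conclusion of an introduction rule must moreover depend on some hypothesis or entry. Our derivations respect this condition and our soundness argument does not use it, so the result holds with or without it.

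\paragraph{The lexicon.}
Book and Greibach \cite{BG} proved that every language $L$ in $\NTIME(n)$ has the form $\theta(L_1\cap L_2\cap L_3)$, where the $L_j\subseteq\Theta^*$ are context-free and $\theta:\Theta^*\to\Sigma^*$ is a length-preserving homomorphism.

Let $\Delta$ be the set of words over $\Theta$ of length between $4$ and $7$, regarded as an alphabet of \emph{blocks}. For $d\in\Delta^*$, let $\bar d\in\Theta^*$ be the concatenation of its blocks, and put $\varphi(d)=\theta(\bar d)$. The languages $L'_j=\{d\mid\bar d\in L_j\}$ are context-free. Every word of $L$ of length at least $8$ is $\varphi(d)$ for some $d\in L'_1\cap L'_2\cap L'_3$ with at least two blocks.

Let $\Delta'$ be the union of three disjoint copies of $\Delta$. Write $d^j$ for the $j$-th copy of $d$, and put $\rep(d)=d^1d^2d^3$. The concatenation of the three copied languages $(L'_j)^j$ is context-free. Choose a grammar in Greibach normal form for the mirror images of its non-empty words. It has a set $\mathcal V$ of nonterminals, a start symbol $V_0$, and productions $V\to b\,V_1\cdots V_k$ with $b\in\Delta'$ and $k\ge0$. Writing $x^R$ for the mirror image of $x$, we have for every $d\in\Delta^+$
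\begin{equation}\label{eq/check}
V_0\Rightarrow^*\rep(d)^R\quad\Longleftrightarrow\quad d\in L'_1\cap L'_2\cap L'_3 .
\end{equation}

The atoms of the hybrid grammar are $S$, $C$, $Z_1$, $Z_2$, $Z_3$, together with $Y_a$ for $a\in\Sigma$, $X_b$ for $b\in\Delta'$, and $T_V$ for $V\in\mathcal V$. Put
$$H=Z_1\lol Z_2\lol Z_3\lol C.$$
For a word $v=a_1\cdots a_l\in\Sigma^+$, let $\vec Y_v$ be the list $Y_{a_2},\dots,Y_{a_l}$, and let
$$\langle v\rangle=a_1+y_2+\dots+y_l .$$
The variables $\vec y$ are placeholders for all but the first letter of $v$. For a block $\delta$, let $\vec X_\delta$ be the list $X_{\delta^1},X_{\delta^2},X_{\delta^3}$. For each block $\delta$, with $v=\varphi(\delta)$, there are three entries:
\begin{align*}
\textsf{start}\quad&\lambda\vec y\,\vec x\,\vec z.\;\langle v\rangle+z_1+x_1+z_2+x_2+z_3+x_3
&&:\ \vec Y_v\lol\vec X_\delta\lol H\\
\textsf{extend}\quad&\lambda\vec y\,\vec x\,F\,\vec z.\;\langle v\rangle+F\,(z_1+x_1)(z_2+x_2)(z_3+x_3)
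&&:\ \vec Y_v\lol\vec X_\delta\lol H\lol H\\
\textsf{close}\quad&\lambda\vec y\,\vec x\,F\,q.\;q+\langle v\rangle+F\,x_1\,x_2\,x_3
&&:\ \vec Y_v\lol\vec X_\delta\lol H\lol T_{V_0}\lol S
\end{align*}
For each production $V\to b\,V_1\cdots V_k$ and each letter $a$, there is an entry
$$
\textsf{read}\quad\lambda f\,\vec q.\;q_1+\dots+q_k+f\,a
\ :\ \big(Y_a\lol(T_V\bs S)/X_b\big)\lol T_{V_1}\lol\dots\lol T_{V_k}\lol S .
$$
Finally, for each letter $a$ and each $v\in L$ of length less than $8$, there are entries
$$
\textsf{fill}\quad\lambda f.\,f\,a\ :\ (Y_a\lol S)\lol S
\qquad\qquad
\textsf{short}\quad\lambda\vec y.\,\langle v\rangle\ :\ \vec Y_v\lol S .
$$
Every entry contains exactly one letter and has order at most two. The idea is to build a string of the form
$$
(\text{stack})\;+\;(\text{output word})\;+\;(\text{three copies}),
$$
in which the stack and the copies consist of hypotheses. The two slashes of \textsf{read} then pop the stack at the left end and consume one symbol of the copies at the right end.

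\begin{proposition}\label{prop/complete}
The grammar generates every word of $L$.
\end{proposition}

\begin{proof}
A word of length less than $8$ is obtained by applying \textsf{short} to hypotheses, and then discharging each of them with $\lol$-introduction and \textsf{fill}.

Otherwise the word is $\varphi(d)$, with $d=\delta_1\cdots\delta_n\in L'_1\cap L'_2\cap L'_3$ and $n\ge2$. Apply \textsf{start} for $\delta_n$, then \textsf{extend} for $\delta_{n-1},\dots,\delta_2$, and then \textsf{close} for $\delta_1$. Supply a fresh hypothesis for each argument $y$, $x$ and $q$. This derives $S$ with the term
$$
q+W+x_1+\dots+x_{3n}.
$$
Here $q:T_{V_0}$, and the types of the $x_i$ spell $\rep(d)$. The string $W$ is $\varphi(d)$, except that at least $3n$ of its letters $a$ are replaced by hypotheses $y:Y_a$.

By (\ref{eq/check}) there is a leftmost derivation of $\rep(d)^R$, and it has exactly $3n$ steps. We follow it while maintaining a derivation of $S$ with a term
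$$q_1+\dots+q_l+W+x_1+\dots+x_r,$$
in which the types of the $q_i$ spell the pending nonterminals, and the types of $x_r,\dots,x_1$ spell the terminals still to be produced.

If the next production is $V\to b\,V_1\cdots V_k$, then $q_1:T_V$ and $x_r:X_b$. Discharge $q_1$ by $\bs$-introduction and $x_r$ by $/$-introduction. Then discharge one of the remaining placeholders $y:Y_a$ by $\lol$-introduction. Apply \textsf{read} to the result and to $k$ fresh hypotheses. This restores the invariant and replaces $y$ by the letter~$a$.

There are enough placeholders for all $3n$ steps. At the end no $q_i$ and no $x_i$ is left, and we discharge the remaining placeholders with \textsf{fill}.
\end{proof}

\paragraph{Soundness by predicates.}
To exclude unintended derivations, we interpret each formula $A$ as a set $\pred A$ of closed prosodic terms over the larger alphabet
$$\Sigma\sqcup\Delta'\sqcup\mathcal V\sqcup\{\zeta_1,\zeta_2,\zeta_3\}.$$
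Given sets of words for the atoms, put
\begin{align*}
\pred{A\lol B}&=\{\,M\mid MN\in\pred B\text{ for all }N\in\pred A\,\},\\
\pred{B/A}&=\{\,u\mid uv\in\pred B\text{ for all }v\in\pred A\,\},\\
\pred{A\bs B}&=\{\,u\mid vu\in\pred B\text{ for all }v\in\pred A\,\}.
\end{align*}
The last two clauses are the usual language semantics of the Lambek calculus. They arise from the first by pulling back along the curried concatenation map, as in the construction of a closed structure on the predicates over a monoid \cite[Prop.~2.3]{MZ}.

\begin{lemma}\label{lem/sound}
Suppose that $M\in\pred A$ for every entry $M:A$. If $x_1:A_1,\dots,x_n:A_n\vdash M:A$ and $N_i\in\pred{A_i}$ for all $i$, then $M[\vec N/\vec x]\in\pred A$.
\end{lemma}

\begin{proof}
By induction on the derivation. The axioms and the elimination rules are immediate. For the introduction of $B/A$, the variable $x$ does not occur in $M$, by linearity. So the induction hypothesis says that $M[\vec N/\vec x]\,v\in\pred B$ for every word $v\in\pred A$, which is the required conclusion. The introduction of $\bs$ is symmetric, and that of $\lol$ follows by $\beta$-equality.
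\end{proof}

\begin{proposition}\label{prop/sound}
Every word generated by the grammar is in $L$.
\end{proposition}

\begin{proof}
Put $\pred{Y_a}=\{a\}$, $\pred{X_b}=\{b\}$, $\pred{T_V}=\{V\}$, $\pred{Z_j}=\{\zeta_j\}$, and
$$
\pred C=\{\,\varphi(d)\,\zeta_1d^1\,\zeta_2d^2\,\zeta_3d^3\mid d\in\Delta^+\,\}.
$$
Let $\pred S$ consist of the words of $L$ of length less than $8$, together with the words
\begin{equation}\label{eq/invariant}
\gamma\,\varphi(d)\,x\qquad\text{where}\quad d\in\Delta^+,\quad\gamma\in\mathcal V^*,\quad\rep(d)=x\,x',\quad V_0\Rightarrow^*(x')^R\gamma .
\end{equation}
We check the hypothesis of Lemma~\ref{lem/sound}. It is clear for \textsf{fill} and \textsf{short}.

Let $F\in\pred H$. The term $Fz_1z_2z_3$ is a word in which each $z_j$ occurs once. Substituting $\zeta_j$ for $z_j$ gives a word of $\pred C$, which contains each $\zeta_j$ exactly once. Hence $\pred H$ consists exactly of the terms
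$$
F_d=\lambda\vec z.\;\varphi(d)\,z_1d^1\,z_2d^2\,z_3d^3\qquad(d\in\Delta^+).
$$
On the unique admissible values of their atomic arguments, the three entries for a block $\delta$ act as follows. The entry \textsf{start} returns $F_\delta$. The entry \textsf{extend} sends $F_d$ to $F_{\delta d}$. The entry \textsf{close} sends $F_d$ to $V_0\,\varphi(\delta d)\,\rep(\delta d)$, which has the form (\ref{eq/invariant}) with $x'$ empty.

For \textsf{read}, let $f\in\pred{Y_a\lol(T_V\bs S)/X_b}$. This means that $V\,(fa)\,b\in\pred S$. As the alphabets are disjoint, we must have $fa=\gamma\,\varphi(d)\,x$ with
$$\rep(d)=x\,b\,x'\qquad\text{and}\qquad V_0\Rightarrow^*(x')^R\,V\gamma .$$
Applying the production gives $V_0\Rightarrow^*(bx')^R\,V_1\cdots V_k\,\gamma$. So the result $V_1\cdots V_k\,\gamma\,\varphi(d)\,x$ of \textsf{read} has the form (\ref{eq/invariant}).

By Lemma~\ref{lem/sound}, every generated word lies in $\pred S\cap\Sigma^*$. It is therefore a short word of $L$, or it has the form (\ref{eq/invariant}) with $\gamma$ and $x$ empty. In the second case $V_0\Rightarrow^*\rep(d)^R$, and (\ref{eq/check}) gives $\varphi(d)\in L$.
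\end{proof}

Propositions~\ref{prop/complete} and~\ref{prop/sound} prove Theorem~\ref{thm/hybrid}.

The order cannot be lowered. An entry of order at most one has only atomic arguments, and applying it to hypotheses yields a context-free production. The elimination rules derive every word of the resulting context-free grammar. Lemma~\ref{lem/sound}, with each atom interpreted by its language in that grammar, shows that nothing else is derived. So lexicons of order one generate only context-free languages.

\section{Comparison of the two formalisms}\label{sec/comparison}

A hybrid grammar without slashes is an ACG. Its entries are the constants, $st$ is read as $o\lol o$, and $+$ is read as composition. Whether the slashes can be encoded in ACGs has been discussed on both linguistic and formal grounds \cite{Moot14,Kan15}.

That they cannot always be encoded can already be extracted from \cite{Moot26} and \cite{BLS2}, by counting letters in $\{a^{2^n}\mid n\ge0\}$. Our results show that the two formalisms also differ in ways which no counting argument detects. Consider the languages
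\begin{align*}
L_{\mathrm{tm}}&=\{\,\text{non-empty prefixes of even length of the Thue--Morse word }abbabaab\cdots\},\\
L_{\mathrm{part}}&=\{\,ab^{i_1}ab^{i_2}\cdots ab^{i_k}\mid k\ge1,\ 0\le i_1\le\dots\le i_k\,\},
\end{align*}
the second of which is the example of intermediate growth studied in \cite{GM}. They have the same Parikh images as the regular languages $(ab)^+$ and $a^+b^*$, respectively.

\begin{corollary}
Both $L_{\mathrm{tm}}$ and $L_{\mathrm{part}}$ are generated by lexicalized hybrid grammars of order two. Neither is generated by any ACG, whatever its order and whether or not it is lexicalized.
\end{corollary}

\begin{proof}
Both languages are recognized in linear time on a multitape Turing machine. For the first, one generates the Thue--Morse word by repeated doubling. For the second, one compares adjacent blocks. So Theorem~\ref{thm/hybrid} applies.

The language $L_{\mathrm{tm}}$ is infinite, and its words are cube-free by Thue's theorem. It therefore violates Theorem~\ref{thm/pumping}(b).

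The words of length $n$ in $L_{\mathrm{part}}$ correspond to the partitions of $n$, whose number is $\exp\Theta(\sqrt n)$. This is neither polynomial nor exponential, so $L_{\mathrm{part}}$ violates Theorem~\ref{thm/pumping}(c).
\end{proof}

Note that $L_{\mathrm{part}}$ is an intersection of two context-free languages: one compares $i_j$ with $i_{j+1}$ for odd $j$, and the other for even $j$. So a single intersection of context-free languages already leaves the class of ACG languages, even when its Parikh image is that of a regular language.

Neither class is characterized exactly by our theorems. Theorem~\ref{thm/orbits} is a necessary condition, and it does not tell whether every ACG language without the empty word has a lexicalized grammar. Theorem~\ref{thm/hybrid} is a lower bound, and the exact class of hybrid languages remains open.

\end{document}
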